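\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rank one constructions for rotations]{Rank one constructions for rotations\\ and a problem of del Junco}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Junco proved in 1976 that every irrational rotation has rank one, and left open the problem of finding its cutting and stacking parameters. Danilenko and Vieprik solved this for angles with unbounded partial quotients. We solve it for every irrational angle, including the golden mean. We also prove that every irrational rotation can be built by cutting each tower into just two columns. In dimension two and higher, we use the geometry of numbers to show that every minimal toral translation has rank one by parallelepipeds, a statement which is false on the circle. Finally, we determine how much of the torus can be filled by towers over a given convex shape, for almost every translation.
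\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of del Junco}

A \emph{rank one construction} is a sequence of words in the letters $0,1$, starting from a non-empty word of zeros, such that
\begin{equation}\label{words}
W_{n+1}=W_n1^{s_{n,1}}\,W_n1^{s_{n,2}}\cdots W_n1^{s_{n,r_n}},\qquad r_n\geq2,\quad s_{n,j}\geq0 .
\end{equation}
It prescribes that the $n$th tower is cut into $r_n$ columns of equal width, that $s_{n,j}$ spacers are put on top of the $j$th column, and that the columns are then stacked. If the total measure is finite, the result is a probability preserving transformation, and transformations isomorphic to one of these are said to have \emph{rank one}; see \cite{Fer} for a survey.

For $\alpha\in\R^d$ let $R_\alpha$ be the translation $x\mapsto x+\alpha$ of $\T^d=\R^d/\Z^d$, equipped with Lebesgue measure. We say that a construction \emph{realizes} $R_\alpha$ if it has finite measure and its transformation is isomorphic to $R_\alpha$.

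Del Junco \cite{dJ} proved that all ergodic transformations with discrete spectrum have rank one. His theorem does not supply the numbers $r_n$ and $s_{n,j}$, and the problem named after him is to write them down for a given irrational rotation of the circle. (See \cite{FGHSW} for the corresponding question about odometers.) Danilenko and Vieprik \cite{DV} solved the problem for all $\alpha$ with unbounded partial quotients. For arbitrary irrational $\alpha$ they gave an explicit rank one transformation which has $R_\alpha$ as a factor. To our knowledge the problem itself has remained open for badly approximable $\alpha$, and so in particular for quadratic irrationals.

Our first theorem covers all angles. Let $\alpha=[0;a_1,a_2,\ldots]$ be irrational, with convergents $p_k/q_k$, and fix indices $1\leq l_1<m_1<l_2<m_2<\cdots$. Put $W_1=0^{q_{l_1}}$. Given a word $W_n$ of length $q=q_{l_n}$, define
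\begin{equation}\label{recipe}
\begin{aligned}
S_k&=W_n^{\lfloor q_k/q\rfloor}\,1^{\,q_k-q\lfloor q_k/q\rfloor} &&(k=m_n-1,\ m_n),\\
S_{k+1}&=S_k^{\,a_{k+1}}S_{k-1} &&(m_n\leq k<l_{n+1}),\\
W_{n+1}&=S_{l_{n+1}} .
\end{aligned}
\end{equation}
The word $S_k$ has length $q_k$, and $W_{n+1}$ is of the form \eqref{words}. The middle line is the classical recursion for standard Sturmian words \cite[Chapter 2]{Lot}.

\begin{thm}\label{thm:explicit}
The construction \eqref{recipe} realizes $R_\alpha$ whenever
\begin{equation}\label{cond}
\sum_n\frac{q_{l_n}}{q_{m_n}}<\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{q_{m_{n-1}}\,q_{m_n}}{q_{l_n}\,q_{l_n+1}}=0 .
\end{equation}
These conditions hold for each of the following choices.
\begin{enumerate}
\item[(i)] $\alpha$ is badly approximable, $l_n=n^3$ and $m_n=n^3+n$.
\item[(ii)] $\alpha$ is any irrational. Starting from $m_0=2$, let $j$ be the least index with $q_j\geq q_{m_{n-1}}^4$, and $m_n$ the least index with $q_{m_n}\geq q_j^{4/3}$. Put $l_n=j$ if $q_{m_n}\leq q_j^{5/3}$, and $l_n=m_n-1$ otherwise.
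\end{enumerate}
\end{thm}

For the golden mean $\alpha=(\sqrt5-1)/2$, choice (i) gives $W_2=0^{34}$. The next word is $W_3=S_{27}$, where $S_9=W_21^{21}$, $S_{10}=W_2W_21^{21}$ and $S_{k+1}=S_kS_{k-1}$.

The number of columns in Theorem \ref{thm:explicit} tends to infinity. Constructions with bounded $r_n$ are much more restricted; versions of the results of \cite{DV} under this restriction are discussed in that paper. Our second theorem shows that every rotation is realized with the least possible number of columns, and with spacers above only one of them.

\begin{thm}\label{thm:two}
For every irrational $\alpha$ there is a construction of the form
\begin{equation}\label{doubling}
W_{n+1}=W_nW_n1^{s_n}
\end{equation}
which realizes $R_\alpha$.
\end{thm}

Here the $s_n$ are found by an inductive procedure, and we do not claim a closed formula for them.

\subsection{Convex towers}

Badly approximable angles are special because their towers cannot be built over intervals. We will show that the analogous obstruction is absent in higher dimensions.

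Call $\alpha\in\R^d$ \emph{totally irrational} if $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\mathbb Q$, that is, if $R_\alpha$ is minimal. For a non-empty open convex set $\cP\subset\R^d$ of diameter less than $1$, let
\begin{equation}
h(\alpha,\cP)=\min\{j\geq1\mid j\alpha\in\cP-\cP+\Z^d\} .
\end{equation}
This is the largest $h$ for which $\cP,\cP+\alpha,\ldots,\cP+(h-1)\alpha$ are disjoint in $\T^d$. Given a non-empty bounded open convex set $\cD\subset\R^d$, define the \emph{covering numbers}
\begin{align}
F(\alpha,\cD)&=\limsup_{r\to0}\ h(\alpha,r\cD)\vol(r\cD),\\
F^*(\alpha,\cD)&=\limsup_{\operatorname{diam}\cP\to0}h(\alpha,\cP)\vol(\cP),
\end{align}
where $\cP$ runs over the images of $\cD$ under $\mathrm{GL}(d,\R)$. Thus $F^*(\alpha,\cD)=1$ means that $R_\alpha$ has rank one by affine copies of $\cD$: towers over arbitrarily small copies fill almost all of the torus.

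For $d=1$ the two numbers coincide, and they were computed by Chekhova \cite{Che}. They equal $1$ exactly when $\alpha$ has unbounded partial quotients. In the following, $\delta$ denotes the lattice packing density.

\begin{thm}\label{thm:affine}
Let $d\geq2$. For every totally irrational $\alpha\in\R^d$ and every $\cD$ as above,
\begin{equation}\label{bounds}
\delta(\cD)\leq F^*(\alpha,\cD)\leq\delta\big(\cD\times(0,1)\big).
\end{equation}
In particular, every minimal translation of $\T^d$ has rank one by parallelepipeds.
\end{thm}

\begin{thm}\label{thm:generic}
For Lebesgue almost every $\alpha\in\R^d$ and every $\cD$ as above,
\begin{equation}
F(\alpha,\cD)=F^*(\alpha,\cD)=\delta\big(\cD\times(0,1)\big).
\end{equation}
\end{thm}

Chalk and Rogers \cite{CR} proved that a symmetric convex domain $\cK\subset\R^2$ and the cylinder $\cK\times(-1,1)$ have the same critical determinant. Taking $\cK=\cD-\cD$, we see that the two bounds in \eqref{bounds} agree when $d=2$. Hence, for every minimal translation of $\T^2$, the covering number by ellipses is $\pi/\sqrt{12}$ and the covering number by triangles is $2/3$.

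\subsection{Outline}

Section \ref{sec:criterion} gives an arithmetic criterion for a construction to realize a rotation. We verify it for the words \eqref{recipe} in Section \ref{sec:explicit}, and for suitable words \eqref{doubling} in Section \ref{sec:two}. Theorems \ref{thm:affine} and \ref{thm:generic} are proved in Section \ref{sec:lattices}, which is independent of the preceding sections.

\section{The isomorphism problem in terms of levels}\label{sec:criterion}

In Sections \ref{sec:criterion}--\ref{sec:two}, $\alpha\in(0,1)$ is irrational and $\|\cdot\|$ is the distance to the nearest integer. We use the usual product coordinates for rank one transformations, as in \cite{DV}.

Let $h_n$ be the length of $W_n$, and let $C_n$ be the set of positions, counted from $0$, at which the $r_n$ copies of $W_n$ in \eqref{words} begin. Put
\begin{equation}
X_n=\{0,\ldots,h_n-1\}\times C_n\times C_{n+1}\times\cdots ,
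\end{equation}
and embed $X_n$ in $X_{n+1}$ by $(t,c_n,c_{n+1},\ldots)\mapsto(t+c_n,c_{n+1},\ldots)$. The transformation $T$ of $X=\bigcup_nX_n$ adds $1$ to the first coordinate, in any $X_n$ where this is possible. The subset of $X_n$ with first coordinate $t$ is called the \emph{$n$-level} $t$. For $N>n$, each $N$-level is either disjoint from $X_n$ or contained in a single $n$-level.

The construction has finite measure if and only if
\begin{equation}\label{finite}
\sum_n\Big(1-\frac{r_nh_n}{h_{n+1}}\Big)<\infty .
\end{equation}
In this case $T$ preserves the probability measure $\mu$ which on each $X_n$ is proportional to the product of the uniform measures. We have $\mu(X_n)\to1$, and finite unions of levels are dense in the measure algebra.

Set
\begin{equation}
\tau_n=\sum_{i\geq n}\max_{c\in C_i}\|c\alpha\| .
\end{equation}
It is well known that convergence of this series makes $e^{2\pi i\alpha}$ an eigenvalue of $T$, cf.~\cite{CN}. The following proposition gives a condition under which this eigenvalue generates the whole system.

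\begin{prop}\label{prop:criterion}
Assume \eqref{finite}, and that the $\tau_n$ are finite. Suppose that for every $\epsilon>0$ there are $N>n>1/\epsilon$ and a set $G$ of $N$-levels contained in $X_n$, of total measure at least $1-\epsilon$, such that
\begin{equation}\label{decode}
t,t'\in G,\quad\|(t-t')\alpha\|\leq2\tau_N
\quad\Longrightarrow\quad t,t'\text{ lie in the same $n$-level.}
\end{equation}
Then the construction realizes $R_\alpha$.
\end{prop}

\begin{proof}
The formula
\[
\pi(t,c_n,c_{n+1},\ldots)=t\alpha+\sum_{i\geq n}c_i\alpha\in\T
\]
converges and is compatible with the embeddings. It defines a measurable map $\pi:X\to\T$ with $\pi\circ T=R_\alpha\circ\pi$. By unique ergodicity, $\pi_*\mu$ is Lebesgue measure.

The $N$-level $t$ is mapped into the closed arc of radius $\tau_N$ about $t\alpha$. For an $n$-level $a$, let $E_a$ be the union of these arcs over all $t\in G$ which lie in $a$. By \eqref{decode} the sets $E_a$ are pairwise disjoint. Hence a point $x$ in a level from $G$ belongs to $a$ if and only if $\pi(x)\in E_a$. So every union of $n$-levels differs from the preimage of a Borel set by a set of measure at most $\epsilon$.

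Any fixed level is a union of $n$-levels for all large $n$. Letting $\epsilon\to0$, we find that all levels, and therefore all measurable sets, are preimages of Borel sets up to measure zero. Thus $\pi$ is an isomorphism.
\end{proof}

We will need some standard facts on continued fractions. The numbers $\theta_k=(-1)^k(q_k\alpha-p_k)$ satisfy
\begin{equation}\label{cf}
\frac1{2q_{k+1}}<\theta_k<\frac1{q_{k+1}},\qquad
\theta_{k-1}=a_{k+1}\theta_k+\theta_{k+1}.
\end{equation}
Moreover $q_{k+2}\geq2q_k$, and $\|j\alpha\|\geq\theta_{k-1}$ for $0<j<q_k$.

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

Fix $n$ and write $l=l_n$, $m=m_n$, $l'=l_{n+1}$. The recursion \eqref{recipe} expresses $W_{n+1}$ as a concatenation of \emph{long blocks} $S_m$ and \emph{short blocks} $S_{m-1}$. Put
\begin{align*}
J&=(-1)^m\,(-\theta_m,\ \theta_{m-1}-\theta_m),\\
J'&=(-1)^m\,(\theta_{m-1}-\theta_m,\ \theta_{m-1}).
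\end{align*}
The open arcs
\begin{equation}\label{arcs}
J+j\alpha\quad(0\leq j<q_m),\qquad J'+j\alpha\quad(0\leq j<q_{m-1})
\end{equation}
are disjoint and cover $\T$ apart from their $q_m+q_{m-1}$ endpoints. Indeed, they form a translate of the classical partition of the circle into two towers \cite[Chapter I]{dMvS}.

\begin{lem}\label{lem:blocks}
If a block of $W_{n+1}$ begins at position $p$, then modulo $1$ we have $p\alpha\in J$ if the block is long, and $p\alpha\in J'$ if it is short.
\end{lem}

\begin{proof}
Unwinding the recursion gives $p=\sum_{i\geq m}b_iq_i$, a finite sum with $0\leq b_i\leq a_{i+1}$. Here $b_i$ is the number of copies of $S_i$ which are skipped when the copy of $S_{i+1}$ containing the block is expanded, and $b_i=0$ if there is no such copy.

A long block is one of the first $a_{m+1}$ factors of an $S_{m+1}$, or the last factor of an $S_{m+2}$. In both cases $b_m\leq a_{m+1}-1$. A short block is the last factor of an $S_{m+1}$. Then $b_m=a_{m+1}$, and the same reasoning applied to this $S_{m+1}$ gives $b_{m+1}\leq a_{m+2}-1$.

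We have $p\alpha\equiv(-1)^mx$ modulo $1$, where $x=\sum_{i\geq m}(-1)^{i-m}b_i\theta_i$. By \eqref{cf},
\[
a_{k+1}\theta_k+a_{k+3}\theta_{k+2}+\cdots=\theta_{k-1}.
\]
Using this with $k=m$ for the positive terms of $x$, and with $k=m+1$ for the negative terms, we obtain $-\theta_m<x<\theta_{m-1}$. For a long block the upper bound improves to $\theta_{m-1}-\theta_m$. For a short block the lower bound improves to
\[
a_{m+1}\theta_m-(\theta_m-\theta_{m+1})=\theta_{m-1}-\theta_m .\qedhere
\]
\end{proof}

Assume now that \eqref{cond} holds. Every short block follows a long one, so there are at most $2q_{l'}/q_m$ blocks. Each contains fewer than $q_l$ new spacers. The $n$th term of \eqref{finite} is therefore at most $2q_l/q_m$, and the measure is finite.

Put $\gamma_n=q_m/(q_lq_{l+1})$, and note that $\gamma_n\geq1/q_l$. An element of $C_n$ has the form $p+jq_l$, where a block begins at $p$ and $0\leq j<q_m/q_l$. By Lemma \ref{lem:blocks},
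\[
\max_{c\in C_n}\|c\alpha\|\leq\theta_{m-1}+\frac{q_m}{q_l}\,\theta_l\leq2\gamma_n .
\]
Since $q_{m_{i+1}}\geq2q_{m_i}$, the second condition in \eqref{cond} yields
\begin{equation}\label{tail}
q_{m_n}\tau_{n+1}\leq2q_{m_n}\sum_{i>n}\gamma_i\leq4\sup_{i>n}q_{m_{i-1}}\gamma_i\longrightarrow0 .
\end{equation}

We apply Proposition \ref{prop:criterion} with $N=n+1$. Let $G$ be the set of $N$-levels $t$ in $X_n$ for which $t\alpha$ has distance more than $2\tau_N$ from every endpoint of the arcs \eqref{arcs}. The points $t\alpha$ with $0\leq t<q_{l'}$ are at least $1/(2q_{l'})$ apart, so each endpoint excludes at most $8\tau_Nq_{l'}+1$ levels. Each level has measure at most $1/q_{l'}\leq\gamma_{n+1}$. The measure of $G$ is thus at least
\[
\mu(X_n)-2q_{m_n}(8\tau_{n+1}+\gamma_{n+1}),
\]
which tends to $1$ by \eqref{tail}.

Write $t\in G$ as $p+j$, where $p$ is the beginning of the block containing position $t$. By Lemma \ref{lem:blocks}, $t\alpha$ lies in one of the arcs \eqref{arcs} with index $j$. By \eqref{recipe}, $t$ lies in the $n$-level $j\bmod q_l$. If $t'\in G$ and $\|(t-t')\alpha\|\leq2\tau_N$, then $t'\alpha$ lies in the same arc as $t\alpha$, so $t'$ has the same value of $j$. This proves \eqref{decode}, and hence the first assertion of the theorem.

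It remains to check the two choices of indices. In case (i) suppose that $a_k\leq A$ for all $k$. Then $q_{l_n}/q_{m_n}\leq2^{-\lfloor n/2\rfloor}$. Since $l_n-m_{n-1}\geq n^2$ for $n\geq2$, we also have
\[
q_{m_{n-1}}\gamma_n\leq2^{-\lfloor n^2/2\rfloor}(A+1)^n\longrightarrow0 .
\]

In case (ii) we have $m_{n-1}<j\leq l_n<m_n$, and we claim that $q_{l_n}/q_{m_n}$ and $\gamma_n$ are both at most $q_j^{-1/3}$. If $q_{m_n}\leq q_j^{5/3}$, this follows from $l_n=j$ and $q_{m_n}\geq q_j^{4/3}$. Otherwise it follows from $q_j\leq q_{l_n}<q_j^{4/3}$ and $\gamma_n=1/q_{l_n}$. As $j$ increases strictly with $n$ and $q_{m_{n-1}}\leq q_j^{1/4}$, both conditions in \eqref{cond} hold. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

A \emph{chain} is a sequence of positive integers $(h_i)_{i\geq i_0}$ such that $2^{-i}h_i$ is non-decreasing and bounded, and $\sum_i\|h_i\alpha\|<\infty$. A chain is the sequence of heights of a construction \eqref{doubling}, with $s_i=h_{i+1}-2h_i$ and $C_i=\{0,h_i\}$. This construction satisfies \eqref{finite}, and $\tau_n=\sum_{i\geq n}\|h_i\alpha\|$. Its $N$-levels in $X_n$ are the numbers
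\begin{equation}\label{digits}
t=t_n+\sum_{n\leq i<N}\omega_ih_i,\qquad0\leq t_n<h_n,\quad\omega_i\in\{0,1\}.
\end{equation}
The representation is unique, and $t$ lies in the $n$-level $t_n$.

We first show that chains exist, with control on their size.

\begin{lem}\label{lem:chain}
Let $\lambda>0$, $K\geq7$ and $k\geq1$, and let $N$ be the least integer with $\lambda2^N\geq Kq_k$. There is a chain $(g_i)_{i\geq N}$ with
\[
\lambda\leq2^{-i}g_i\leq\lambda\Big(1+\frac7K\Big),\qquad
\sum_{i\geq N}\|g_i\alpha\|\leq\frac{50K}{q_k}.
\]
\end{lem}

\begin{proof}
For $j\geq k$ put $x_j=2^{(j-k)/4}Kq_j$, and for $i\geq N$ let $j(i)$ be the largest $j$ with $x_j\leq\lambda2^i$. Let $g_N$ be the least multiple of $q_{j(N)}$ which is at least $\lambda2^N$. For $i>N$, let $g_i$ be the least multiple of $q_{j(i)}$ which is at least $2g_{i-1}$.

Rounding takes place only when $j(i)$ assumes a new value $j$, and it then increases $g_i/(\lambda2^i)$ by at most $q_j/x_j$. Since $\sum_{t\geq0}2^{-t/4}<7$, the first estimate follows.

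In particular $g_i\leq2\lambda2^i$, so the $g_i$ with $j(i)=j$ have sum at most $4x_{j+1}$. Each of them satisfies $\|g_i\alpha\|\leq g_i/(q_jq_{j+1})$. With $q_j\geq2^{(j-k-1)/2}q_k$ we obtain
\[
\sum_{i\geq N}\|g_i\alpha\|\leq\sum_{j\geq k}\frac{4\cdot2^{(j+1-k)/4}K}{q_j}
\leq\frac{4\cdot2^{3/4}\cdot7K}{q_k}\leq\frac{50K}{q_k}.\qedhere
\]
\end{proof}

For a chain which ends as in Lemma \ref{lem:chain}, the differences $t-t'$ in \eqref{decode} are bounded integer combinations of $q_k$ and $q_{k-1}$. We will modify the chain below $N$ so that adding such a combination rarely changes $t_n$. The device is a run $e,2e,\ldots,2^{w-1}e$ of exact doublings. Its contribution to \eqref{digits} ranges over the progression $\{0,e,\ldots,(2^w-1)e\}$, which is almost invariant under small multiples of $e$.

\begin{prop}\label{prop:modify}
Let $(h_i)$ be a chain, $\lambda=\lim2^{-i}h_i$, and $0<\epsilon<1$. There are a chain $(h'_i)$, indices $N>n>1/\epsilon$ and a number $\tau>\sum_{i\geq N}\|h_i'\alpha\|$ with the following properties.
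\begin{enumerate}
\item[(i)] $h'_i=h_i$ for $i<n$, and $\lim2^{-i}h'_i\leq\lambda(1+\epsilon)$.
\item[(ii)] $\sum_{i\geq n}\|h'_i\alpha\|\leq\epsilon$.
\item[(iii)] For the chain $(h_i')$ there is a set $G$, consisting of a proportion at least $1-\epsilon$ of the $N$-levels in $X_n$, such that any $t,t'\in G$ with $\|(t-t')\alpha\|\leq2\tau$ lie in the same $n$-level.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} We fix some constants. Choose disjoint closed intervals $I_1<I_2<\cdots<I_{10}$ of positive length in $(\lambda,\lambda(1+\epsilon))$, with left endpoints $\lambda_\nu$. Say that $x>0$ has \emph{type} $\nu$ if $2^{-i}x\in I_\nu$ for some integer $i$. This $i$ is unique, and we call it the \emph{index} of $x$. Say that $x$ has \emph{strict type} $\nu$ if $2^{-i}x$ lies in the middle third of $I_\nu$. Now choose, in this order:
\begin{itemize}
\item an integer $K\geq8$ with $\lambda_\nu(1+7/K)\in I_\nu$ for all $\nu$, and $M=204K$;
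\item an integer $A$ such that, for all $v>0$ and all $\nu$, one of the numbers $v,v/2,\ldots,v/A$ has strict type $\nu$;
\item a power of two $V=2^w>8AM/\epsilon$;
\item a number $L\geq24AV$ so large that multiplication by any factor in $[1-3/L,1+3/L]$ turns strict type $\nu$ into type $\nu$, for all $\nu$.
\end{itemize}
Any large even $A$ will do, because the integers in $[A/2,A]$ span a factor of $2$ in multiplicative steps of at most $1+2/A$. Put $\kappa=1/(16VL)$. For $\nu=2,4,6,8$, use Lemma \ref{lem:chain} to fix a chain $(g_i^{(\nu)})$ with $2^{-i}g_i^{(\nu)}\in I_\nu$.

From now on $k\to\infty$ along a subsequence, and all assertions are for sufficiently large $k$. We choose the subsequence so that $q_{k-1}/q_k=[0;a_k,\ldots,a_1]$ tends to a limit $\xi$ which is either zero or irrational. The former is possible if the partial quotients are unbounded. If they are bounded, a diagonal argument gives a limit with an infinite continued fraction.

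For each $\sigma>0$ the set of integers $j$ with $\|j\alpha\|<\sigma$ has bounded gaps. Consequently:
\begin{equation}\label{round}
\text{if $x\to\infty$, there are integers $j=x+o(x)$ with $\|j\alpha\|\to0$.}
\end{equation}

\emph{Step 2.} We find an approximate common divisor $b$ of $q_k$ and $q_{k-1}$. For every $Y>0$, the set of $y\in[Y,4Y]$ for which $q_k/y$ has strict type $9$ contains an interval of length $cY$, where $c>0$ is independent of $k$ and $Y$. The integers $B$ with $\|B\xi\|<\kappa$ have bounded gaps. Hence there is a positive integer $B$, bounded independently of $k$, such that $\|B\xi\|<\kappa$ and $q_k/B$ has strict type $9$. Passing to a subsequence, we may assume that $B$ is constant.

Let $B'$ be the integer nearest to $B\xi$, and $\beta=B\xi-B'$. Put $z=\kappa$ if $\xi=0$, and $z=\kappa|\beta|$ otherwise. In both cases $0<z\leq\kappa$. By \eqref{round}, choose an integer
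\[
b=\frac{q_k}{B+z}+o(q_k)\qquad\text{with}\qquad\|b\alpha\|\to0 .
\]
Then $b\leq q_k$, $b$ has type $9$, and
\[
q_k-Bb=(z+o(1))\,b,\qquad q_{k-1}-B'b=(\beta+\xi z+o(1))\,b .
\]
Let $v_1\geq v_2$ be the absolute values of these two remainders. If $\xi=0$, then $v_1\sim\kappa b$ and $v_2=q_{k-1}=o(b)$. Otherwise $v_1\sim|\beta+\xi z|b$ and $v_2\sim\kappa|\beta|b$. In both cases
\begin{equation}\label{separated}
b\geq8VLv_1,\quad v_1\geq8VLv_2,\quad v_2\to\infty,\quad\|v_1\alpha\|+\|v_2\alpha\|\to0 .
\end{equation}

\emph{Step 3.} We express the remainders by numbers of prescribed types. Let $(v,\nu)$ be $(v_2,1)$ or $(v_1,5)$. Choose an integer $1\leq a\leq A$ such that $v/a$ has strict type $\nu+2$, and a real $x\in[v/L,2v/L]$ of strict type $\nu$. By \eqref{round} there is an integer $e=(v-x)/a+o(v)$ with $\|e\alpha\|\to0$. Put $e'=v-ae=x+o(v)$. Then $e$ has type $\nu+2$, $e'$ has type $\nu$, $\|e'\alpha\|\to0$, and
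\[
\frac v{2A}\leq e\leq v,\qquad\frac v{2L}\leq e'\leq\frac{3v}L .
\]
We have thus found positive integers $e_1,\ldots,e_4$ and $a,a'\leq A$ with
\begin{equation}\label{split}
v_2=e_1+ae_2,\qquad v_1=e_3+a'e_4 .
\end{equation}
Put $e_5=b$. Then $e_\nu$ has type $2\nu-1$ and $\|e_\nu\alpha\|\to0$. The above bounds and \eqref{separated} give $e_{\nu+1}\geq4Ve_\nu$. So the indices $i_\nu$ of the $e_\nu$ satisfy $i_{\nu+1}>i_\nu+w$, and $i_1\to\infty$.

\emph{Step 4.} Let $(g_i)_{i\geq N}$ be the chain given by Lemma \ref{lem:chain} for $\lambda_{10}$, $K$ and $k$. Then $g_N<4Kq_k$, and $N>i_5$ because $\lambda_{10}2^N\geq8b$. Put $n=i_1$, $\tau=100K/q_k$, and
\[
h'_i=\begin{cases}
h_i&(i<n),\\
2^{i-i_\nu}e_\nu&(i_\nu\leq i<i_\nu+w,\ 1\leq\nu\leq4),\\
g_i^{(2\nu)}&(i_\nu+w\leq i<i_{\nu+1},\ 1\leq\nu\leq4),\\
2^{i-i_5}b&(i_5\leq i<N),\\
g_i&(i\geq N).
\end{cases}
\]
For $i\geq n$ the ratios $2^{-i}h'_i$ pass through $I_1,\ldots,I_{10}$ in this order, and they are non-decreasing within each interval. So $2^{-i}h_i'$ is non-decreasing, and (i) holds.

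Next, $\sum_{i\geq n}\|h'_i\alpha\|\to0$ as $k\to\infty$. Indeed, $q_k/b$ is bounded, so all five runs of doublings have bounded length, and their contribution tends to zero. The terms $g_i^{(2\nu)}$ contribute at most the tails of four fixed convergent series. The terms with $i\geq N$ contribute at most $50K/q_k<\tau$. Hence $(h'_i)$ is a chain, and for large $k$ we have (ii) and $n>1/\epsilon$.

\emph{Step 5.} It remains to prove (iii). In the expansion \eqref{digits} for $(h'_i)$, the run starting at $e_\nu$ $(1\leq\nu\leq4)$ contributes $j_\nu e_\nu$ with $0\leq j_\nu<V$. Let $G$ be the set of levels with
\[
AM\leq j_\nu<V-AM\qquad(1\leq\nu\leq4).
\]
Their proportion is at least $1-8AM/V>1-\epsilon$.

Let $t,t'\in G$ and $\Delta=t'-t$, and suppose that $|\Delta\alpha-p|\leq2\tau$ for an integer $p$. Since consecutive convergents form a basis of $\Z^2$, we may write
\[
(\Delta,p)=u\,(q_k,p_k)+u'(q_{k-1},p_{k-1}),\qquad u,u'\in\Z .
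\]
As $|\Delta|<g_N<4Kq_k$, Cramer's rule and \eqref{cf} give
\[
|u|\leq|\Delta|\theta_{k-1}+2\tau q_{k-1}\leq M,\qquad
|u'|\leq|\Delta|\theta_k+2\tau q_k\leq M .
\]
Modulo $b$, the numbers $q_k$ and $q_{k-1}$ equal $\pm v_1$ and $\pm v_2$ in some order. By \eqref{split} there are therefore integers $d_\nu$ with
\[
\Delta\equiv d_1e_1+d_2e_2+d_3e_3+d_4e_4\pmod b,\qquad|d_\nu|\leq AM .
\]

Delete the terms with $i\geq i_5$, which are multiples of $b$, from the expansions of $t$ and $t'$. This leaves two $i_5$-levels $\bar t$ and $\bar t'$. Since $0\leq j_\nu+d_\nu<V$, the number $\bar t+\sum_\nu d_\nu e_\nu$ is again an $i_5$-level, and it lies in the same $n$-level as $t$. It is congruent to $\bar t'$ modulo $b$. But all $i_5$-levels belong to $[0,h'_{i_5})=[0,b)$, so the two are equal. Hence $t$ and $t'$ lie in the same $n$-level.
\end{proof}

To complete the proof of Theorem \ref{thm:two}, start with any chain and apply Proposition \ref{prop:modify} repeatedly. Denote the data of the $s$th application by $\epsilon_s$, $n_s$, $N_s$, $\tau^{(s)}$ and $G_s$. Let $\sigma_s>0$ be the amount by which $\tau^{(s)}$ exceeds $\sum_{i\geq N_s}\|h'_i\alpha\|$ at that stage. Choose $\epsilon_s\leq2^{-s}$ so small that $1/\epsilon_s>N_r$ and $\epsilon_s\leq2^{-s}\sigma_r$ for all $r<s$.

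The terms with $i\leq N_r$ are not changed after stage $r$, so the chains converge termwise to a sequence $(h_i)$. By (i) and (ii) this is again a chain, and it satisfies
\[
\tau_{N_r}\leq\tau^{(r)}-\sigma_r+\sum_{s>r}\epsilon_s\leq\tau^{(r)}.
\]
Property (iii) of stage $r$ involves only the terms with $i\leq N_r$, so $G_r$ satisfies \eqref{decode} for the limiting chain. Its measure is at least $(1-\epsilon_r)\mu(X_{n_r})$, which tends to $1$. The theorem follows from Proposition \ref{prop:criterion}. \qed

\section{Towers and lattices; proofs of Theorems \ref{thm:affine} and \ref{thm:generic}}\label{sec:lattices}

Let $\alpha\in\R^d$ be totally irrational. We express return times by means of the unimodular lattice
\begin{equation}
\Lambda_\alpha=\{(j\alpha-p,\,j)\mid j\in\Z,\ p\in\Z^d\}\subset\R^d\times\R ,
\end{equation}
as Haynes and Marklof do for Slater's problem \cite[Section 5]{HM}.

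If $h=h(\alpha,\cP)$, then $\Lambda_\alpha$ has no non-zero point in $(\cP-\cP)\times(-h,h)$. It is therefore a packing lattice for $\cP\times(0,h)$, of density $h\vol(\cP)$. When $\cP$ is a linear image of $\cD$, this cylinder is a linear image of $\cD\times(0,1)$. Thus, in every dimension,
\begin{equation}\label{upper}
F(\alpha,\cD)\leq F^*(\alpha,\cD)\leq\delta\big(\cD\times(0,1)\big).
\end{equation}

For the lower bound we slice $\Lambda_\alpha$ into layers. The homomorphisms $\Lambda_\alpha\to\Z$ are the maps
\begin{equation}\label{hom}
(x,j)\mapsto k\cdot x-\eta j,\qquad\eta=k\cdot\alpha-k_0,\quad(k,k_0)\in\Z^d\times\Z .
\end{equation}
Suppose that $(k,k_0)$ is primitive. Then \eqref{hom} is onto, and $\eta\neq0$. Let $\cL\subset\R^d$ be the set of $x$-coordinates of the points of its kernel. The linear map $(x,y)\mapsto(x,k\cdot x-\eta y)$ takes $\Lambda_\alpha$ to a lattice of covolume $|\eta|$, whose last coordinates form $\Z$ and whose intersection with $\R^d\times\{0\}$ is $\cL\times\{0\}$. Hence $\cL$ is a lattice of covolume $|\eta|$.

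\begin{prop}\label{prop:basis}
Let $d\geq2$ and $\epsilon>0$. There is a primitive $(k,k_0)$ with $|\eta|<\epsilon$ for which $\cL$ has a basis $x_1,\ldots,x_d$ satisfying $|x_i|\leq\epsilon$ and $|k\cdot x_i|\leq\epsilon$.
\end{prop}

\begin{proof}
The function $\psi(k)=\|k\cdot\alpha\|\,|k|^{3/2}$ is positive on $\Z^d\setminus\{0\}$. Since $d\geq2$, its infimum is zero by Dirichlet's theorem. So there are arbitrarily long vectors $k$ with
\begin{equation}\label{record}
\psi(k)\leq1,\qquad\psi(k)\leq\psi(k')\quad\text{for all }0<|k'|\leq|k| .
\end{equation}
Put $C=d\cdot d!/\epsilon$. Take such a $k$ with $|k|>(1+C)^{10}$, and let $k_0$ be the integer nearest to $k\cdot\alpha$. By \eqref{record}, $(k,k_0)$ is primitive and $|\eta|\leq|k|^{-3/2}<\epsilon$.

We claim that the dual lattice $\cL^*$ contains no non-zero vector of the form $w-tk$ with $w\in\R^d$, $t\in\R$ and $|w|,|t|\leq C$. The kernel of \eqref{hom} is a direct summand of $\Lambda_\alpha$, and on it we have $j=k\cdot x/\eta$. Every element of $\cL^*$ is therefore of the form
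\[
m-\frac{\zeta}{\eta}\,k,\qquad\zeta=m\cdot\alpha-m_0,\quad(m,m_0)\in\Z^d\times\Z .
\]
Suppose that this vector is non-zero and equal to $w-tk$. Then $(m,m_0)$ is not proportional to $(k,k_0)$, and with $s=\zeta/\eta-t$ we have
\[
m=sk+w,\qquad\zeta=(s+t)\eta .
\]
Choose integers $a,b$ with $1\leq b\leq|k|^{1/2}$ and $|bs-a|\leq|k|^{-1/2}$. The non-zero integer vector $(k',k'_0)=b(m,m_0)-a(k,k_0)$ satisfies
\[
|k'|\leq(1+C)|k|^{1/2}\leq|k|,\qquad
|k'\cdot\alpha-k'_0|\leq(1+C)|\eta|\,|k|^{1/2}<1 .
\]
The second inequality forces $k'\neq0$. But then
\[
\psi(k')\leq(1+C)^{5/2}|\eta|\,|k|^{5/4}<\psi(k),
\]
contrary to \eqref{record}. This proves the claim.

Let $\cK=\{x\in\R^d\mid|x|\leq1,\ |k\cdot x|\leq1\}$. Its polar body $\cK^*$ is the convex hull of the unit ball and $\pm k$. By the claim, the first minimum of $\cL^*$ with respect to $\cK^*$ is at least $C$. Mahler's transference theorem \cite[Chapter VIII]{Cas} states that
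\[
\lambda_d(\cK,\cL)\,\lambda_1(\cK^*,\cL^*)\leq d!\,,
\]
and $\cL$ has a basis contained in $d\,\lambda_d(\cK,\cL)\,\cK$ by \cite[Chapter V]{Cas}. This basis lies in $\epsilon\cK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $y_1,\ldots,y_d$ be a basis of a densest packing lattice for $\cD$. Choose $c>0$ such that $\sum_i|t_i|\leq c$ whenever $\sum_it_iy_i\in\cD-\cD$. Given $0<\epsilon<1/c$, take $(k,k_0)$ and $x_1,\ldots,x_d$ from Proposition \ref{prop:basis}. Let $\cP$ be the image of $\cD$ under the linear map $y_i\mapsto x_i$. Then
\[
\vol(\cP)=\delta(\cD)\,|\eta|,\qquad\cL\cap(\cP-\cP)=\{0\},
\]
and all $x\in\cP-\cP$ satisfy $|x|\leq c\epsilon$ and $|k\cdot x|\leq c\epsilon$.

Suppose that $(x,j)\in\Lambda_\alpha$ with $x\in\cP-\cP$ and $|j|<(1-c\epsilon)/|\eta|$. The integer $k\cdot x-\eta j$ has absolute value less than $1$, so it vanishes. Thus $x\in\cL$, which gives $x=0$ and then $j=0$. It follows that
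\[
h(\alpha,\cP)\vol(\cP)\geq(1-c\epsilon)\,\delta(\cD).
\]
Letting $\epsilon\to0$ proves the lower bound in \eqref{bounds}. The upper bound is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Put $\Lambda_{\alpha,r}=\{(x/r,\,r^dj)\mid(x,j)\in\Lambda_\alpha\}$. For almost every $\alpha$, the orbit $\{\Lambda_{\alpha,r}\mid0<r\leq1\}$ is dense in the space of unimodular lattices in $\R^{d+1}$; see \cite[Corollary 3.7]{Mar} and \cite[Sections 3 and 5]{HM}. Compact pieces of the orbit are nowhere dense, so it enters each non-empty open set for arbitrarily small $r$. As in \cite{HM}, it therefore suffices to exhibit a suitable open set.

Let $H>0$ satisfy $H\vol(\cD)<\delta(\cD\times(0,1))$. The unimodular lattices which have no non-zero point in the closure of $(\cD-\cD)\times(-H,H)$ form an open set. It is non-empty, because a densest packing lattice for $\cD\times(0,H)$ has covolume less than $1$ and can be dilated to covolume $1$. If $\Lambda_{\alpha,r}$ lies in this set and $r$ is small, then $r^dh(\alpha,r\cD)>H$. Hence $F(\alpha,\cD)\geq H\vol(\cD)$ for all such $H$. Together with \eqref{upper}, this proves the theorem.
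\end{proof}

\end{document}
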